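\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\T}{\mathbf T}
\newcommand{\B}{\mathbf B}
\newcommand{\con}[1]{\operatorname{Con}(\mathbf T)\!\restriction\!#1}
\newcommand{\conc}[1]{\operatorname{Con}^{C}(\mathbf T)\!\restriction\!#1}
\newcommand{\Tab}{\operatorname{Tab}}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Agr}{\operatorname{Agr}}
\newcommand{\All}{\operatorname{All}}
\newcommand{\Good}{\operatorname{Good}}
\newcommand{\mk}{\mathsf{mark}}

\begin{document}

\title{Linear Bounds for Finite Consistency}
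\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many symbols does a theory $\mathbf T$ need to prove that it has no contradiction of length at most $n$? This question goes back to H.~Friedman. For first-order logic with Rosser's C-rule, Pudl\'ak obtained a lower bound of order $n/\log^2n$ and, for finitely axiomatized sequential theories, an upper bound of order $n$. We close the gap: the shortest proofs have length $\Theta(n)$, for a class of theories that includes Peano arithmetic and Zermelo--Fraenkel set theory. For the Hilbert calculus without the C-rule we raise the known lower bound $n^\varepsilon$ to order $n/\log^2n$, so that the exact exponent is one. Our main tool is a notion of certificate for provability that can be verified with constant overhead in the presence of the C-rule.
\end{abstract}

\maketitle

\noindent Fix a consistent theory $\T$, and let $\con{x}$ assert that no $\T$-proof with at most $x$ symbols ends in a contradiction. G\"odel's second incompleteness theorem rules out a $\T$-proof of $\forall_x\con{x}$. Each numerical instance is provable, and with binary numerals the $n$-th instance has only $O(\log n)$ symbols. A quantitative form of G\"odel's theorem should thus answer the following question, which goes back to H.~Friedman~\cite{friedman} and appears as Question~1 in Pudl\'ak's survey~\cite{pudlak17}: How long is the shortest $\T$-proof of $\con{n}$?

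Friedman and Pudl\'ak~\cite{pudlak86} established a lower bound $n^\varepsilon$ for some $\varepsilon>0$, and Pudl\'ak found a polynomial upper bound. Sharper estimates are known when the Hilbert calculus is equipped with Rosser's C-rule, which passes from $\exists_x\varphi(x)$ to $\varphi(c)$ for a new constant~$c$. This rule formalizes the everyday practice of naming an object that has been shown to exist. Write $\|\varphi\|$ for the length of the shortest ordinary $\T$-proof of $\varphi$, and let $\|\varphi\|^C$ and $\operatorname{Con}^C$ refer to proofs with the C-rule. In 1987 Pudl\'ak~\cite{pudlak87} showed
\begin{equation}\label{eq:old}
\Omega(n/\log^2n)\leq\|\conc{n}\|^C\leq O(n)
\end{equation}
for finitely axiomatized sequential theories. These are the bounds reported in~\cite[Section~3.1]{pudlak17}, and we know of no published improvement.

In this paper we determine the order of growth. We prove
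\begin{equation}\label{eq:main}
\|\conc{n}\|^C=\Theta(n).
\end{equation}
The theories in question are given by finitely many axiom schemata, contain a weak arithmetic, and can code assignments of values to variables. Examples are $\mathbf{I\Sigma}_1$, $\mathbf{PA}$, $\mathbf{ZFC}$ and $\mathbf{GB}$ (see Section~\ref{sect:prelim} for the conventions). For the ordinary calculus we obtain
\begin{equation}\label{eq:ordinary}
\Omega(n/\log^2n)\leq\|\con{n}\|\leq O(n).
\end{equation}
Here a factor $\log^2n$ remains open. Nevertheless, (\ref{eq:ordinary}) determines the exponent in the theorem of Friedman and Pudl\'ak: every $\varepsilon<1$ works, and no $\varepsilon>1$ does. Our contribution lies in the two lower bounds. The upper bound follows Pudl\'ak's method, and we give a proof in Section~\ref{sect:upper} in order to cover axiom schemata.

As in the earlier work, the lower bounds come from a finite G\"odel sentence. The quality of such a bound depends on the cost of verifying, inside $\T$, that a short proof exists. To reach (\ref{eq:main}) we may lose no more than a constant factor. A verification that spends one line on each of $n$ symbols is already too expensive, since $n$ distinct lines contain $\Omega(n\log n)$ symbols. We can afford $O(n/\log n)$ lines, so a typical line must deal with $\Omega(\log n)$ symbols at once.

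In Section~\ref{sect:blocks} we achieve this by processing proofs in blocks of logarithmic length, with the help of precomputed tables. The device is familiar from the simulation of Turing machines by random access machines, due to Hopcroft, Paul and Valiant~\cite{hpv}, and from Grandjean's work on linear time~\cite{grandjean}. Before it can be applied, we must remove those side conditions of first-order logic that compare large sets of variables or constants. One ingredient of this step is the alphabetic coding of Gilbert and Moore~\cite{gilbert-moore}. The resulting certificates are verified in Theorem~\ref{thm:verify}, which is the technical core of the paper. The C-rule lets us name a certificate and then consult its entries in any order. Without the rule we use repeated merging, much as Gurevich and Shelah~\cite{gurevich-shelah} use sorting to eliminate random access.

\section{Preliminaries}\label{sect:prelim}

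Since logarithmic factors matter, we must be specific about proofs. Fix a finite first-order language with equality that contains $0,1,+$ and $\cdot$. Formulas are fully bracketed and built with $\neg,\land,\lor,\to,\leftrightarrow,\forall,\exists$. For each binary string $\sigma$ there is a variable $v_\sigma$ and an \emph{auxiliary constant} $c_\sigma$. Indices are written out, so that formulas are words over a fixed finite alphabet. A proof is a sequence of formulas, called its lines. Its \emph{length} is the total number of symbols.

The logical axioms are the instances of a complete finite set of propositional schemata, together with $\forall_x\varphi\to\varphi[t/x]$ and $\varphi[t/x]\to\exists_x\varphi$, where $t$ is free for $x$ in~$\varphi$. The rules are modus ponens and
\begin{equation*}
\frac{\psi\to\varphi}{\psi\to\forall_x\varphi},\qquad\frac{\varphi\to\psi}{\exists_x\varphi\to\psi}\qquad\text{($x$ not free in $\psi$).}
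\end{equation*}
An \emph{ordinary proof} contains no auxiliary constants. In a \emph{C-proof} they may occur in all lines but the last. One may then also infer $\varphi[c/x]$ from a sentence $\exists_x\varphi$, provided that the auxiliary constant $c$ occurs in no earlier line. The two calculi have the same theorems.

A \emph{schema} is a sentence $\Sigma$ that may contain one additional relation symbol $R$. To form an instance, rename the variables of $\Sigma$ injectively, choose a formula $\varphi$ and distinct variables $\vec z$, and replace each $R(\vec t\,)$ by $\varphi[\vec t/\vec z\,]$. We require that $\vec t$ is free for $\vec z$ in $\varphi$, and that the other free variables of $\varphi$ do not occur in $\Sigma$. These variables remain free in the instance. Single axioms, including the equality axioms, count as schemata without $R$.

Let $\B$ be the weak arithmetic $\mathbf{I\Delta}_0+\Omega_1$. Throughout the paper we assume:
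\begin{quote}
The theory $\T$ is consistent and axiomatized by finitely many schemata. There is a formula $N(x)$ such that $\T$ proves that $N$ contains $0,1$, is closed under $+$ and $\cdot$, and satisfies $\B$.
\end{quote}
Arithmetical statements in $\T$ are tacitly relativized to $N$. Set theories are taken with defined symbols for the operations on $\omega$, and $\mathbf{I\Sigma}_1$ with a finite axiomatization. For the upper bound only, we also need that $\T$ \emph{codes assignments}. This means that there is a definable function $e[i]$ for which $\T$ proves
\begin{equation}\label{eq:update}
\forall_{e,y}\forall_{i\in N}\exists_{e'}\,(e'[i]=y\land\forall_{j\in N}(j\neq i\to e'[j]=e[j])).
\end{equation}
In arithmetic and in $\mathbf{ZFC}$ one can use finite functions with a default value. In $\mathbf{GB}$ one lets $e[i]$ be the $i$-th section of the class~$e$.

Syntax is arithmetized in the usual way, with words of length $m$ coded by numbers with $O(m)$ bits. This yields the formulas $\con{x}$ and $\conc{x}$, which deny that $0=1$ has an ordinary proof, resp.\ a C-proof, of length at most~$x$. We write $|n|$ for the number of bits of $n$. The binary numeral $\overline n$ has length $O(|n|)$, and we omit the bar in the consistency statements.

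Several results below are stated as provable in $\B$. Each of them concerns a polynomial time construction that is verified by induction on a polynomial time property. Such arguments are available in $\B$, as it contains Buss' theory $\mathbf S^1_2$ (see~\cite{buss} and \cite[Chapter~V]{hajek-pudlak}). We will also use formalized completeness for NP relations, which we always represent by $\Sigma^b_1$-formulas:

\begin{lemma}[{\cite[Chapter~7]{buss}, \cite{wilkie-paris}}]\label{lem:np}
For each $\Sigma^b_1$-formula $\psi(x_1,\dots,x_k)$ there is a polynomial $p$ such that $\B$ proves the following. If $\psi(n_1,\dots,n_k)$ holds, then $\psi(\overline{n_1},\dots,\overline{n_k})$ and the sentences $N(\overline{n_i})$ have ordinary $\T$-proofs of length at most $p(|n_1|+\dots+|n_k|)$.
\end{lemma}

To \emph{apply} a fixed theorem of $\T$ means to instantiate its outer universal quantifiers and to discharge premises that have already been derived. If the terms involved have length $O(b)$, this adds $O(b)$ symbols to the proof. All implied constants may depend on $\T$.

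\section{A Blockwise Approach to Proof Checking}\label{sect:blocks}

The goal of this section is to turn a proof of length $n$ into a table with $O(n/\log n)$ rows, in which each row can be checked by looking at two others. We describe the construction for C-proofs. The version for ordinary proofs results if one deletes everything that concerns auxiliary constants. All statements in this section hold for both versions.

Three conditions in the definition of a proof involve unboundedly many names: that a term is free for a variable, that a formula is a sentence, and that a constant is new. Our first step is to replace them. Call $v_{0\sigma}$ an \emph{$x$-variable} and $v_{1\sigma}$ an \emph{$a$-variable}. Order the auxiliary constants lexicographically by their indices.

\begin{definition}
A \emph{split proof} is a sequence of formulas in which only $x$-variables are quantified, and in which each line arises in one of the following ways.
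\begin{enumerate}
\item[(i)] It is a logical axiom or an axiom of $\T$. In a quantifier axiom the term $t$ must contain no $x$-variable.
\item[(ii)] It follows from earlier lines by modus ponens.
\item[(iii)] It is $\psi\to\forall_x\varphi$ or $\exists_x\varphi\to\psi$, and some earlier line is $\psi\to\varphi[a/x]$, resp.\ $\varphi[a/x]\to\psi$. Here $a$ is an $a$-variable that does not occur in the conclusion.
\item[(iv)] It is $\varphi[c/x]$, where $\exists_x\varphi$ is an earlier line without $a$-variables, and $c$ is greater than all auxiliary constants in earlier lines.
\end{enumerate}
The \emph{weight} of a split proof is the sum, over all lines, of the length of the line and the lengths of its premises.
\end{definition}

Note that we do not forbid free occurrences of $x$-variables, because such a ban would be expensive to check.

\begin{lemma}\label{lem:split}
Let $\theta$ range over sentences without auxiliary constants.
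\begin{enumerate}
\item[(a)] Fix a finite set $X$ of $x$-variables. If all variables of $\theta$ lie in $X$ and $\theta$ has a proof of length at most $m$, then it has a split proof with weight $O(m)$ and $O(m/\log m)$ lines.
\item[(b)] Provably in $\B$, if $\theta$ has a split proof of weight at most $m$, then it has a proof of length $O(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Define an injection $\rho$ from all variables to the $x$-variables as follows. It fixes the elements of $X$ and prefixes all other indices with a fixed, sufficiently long string of zeros. Pick an $x$-variable $x_*$ outside the range of $\rho$. In the given proof, replace each bound occurrence of $v_\sigma$ by $\rho(v_\sigma)$ and each free occurrence by~$v_{1\sigma}$. The result has length $O(m)$ and ends in $\theta$. It is a split proof, except that the constant in (iv) is merely new. In each inference of type (iii), the premise is at most a constant factor longer than the conclusion.

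We arrange the same for type (iv). After each line $\exists_x\varphi$ that serves as the premise of such an inference, insert
\begin{equation*}
\varphi[a/x]\to\exists_{x_*}\varphi[x_*/x],\qquad\exists_x\varphi\to\exists_{x_*}\varphi[x_*/x],\qquad\exists_{x_*}\varphi[x_*/x]
\end{equation*}
with $a=v_1$, and use the last of these lines as the premise instead. The length remains $O(m)$.

Next we rename the auxiliary constants, following~\cite{gilbert-moore}. Give the constant $c_\sigma$ an interval of length $4^{-(\ell+1)}$, where $\ell$ is the length of $\sigma$. These lengths sum to at most $1/2$. We can thus place the intervals disjointly in $[0,1)$, in the order in which the constants first appear. The interval for $c_\sigma$ contains a dyadic interval of length $2^{-(2\ell+3)}$, whose binary address we take as the new index. The length of the proof grows by a constant factor, and the order condition in (iv) is now satisfied.

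Finally, keep only the first occurrence of each line, and stop at $\theta$. An implication can now be the major premise of only one modus ponens, and it is longer than the minor premise. Together with the bounds for (iii) and (iv), this shows that the weight is $O(m)$. If the alphabet has $A$ letters, then there are $O(\sqrt m)$ words of length at most $\frac12\log_Am$. The number of longer lines is $O(m/\log m)$. As the lines are distinct, we get the required bound on their number.

(b) In each line, replace all free occurrences of $x$-variables by $0$. This preserves the form of all axioms and inferences and does not change $\theta$. The terms in quantifier axioms are free for the relevant variable, because $a$-variables are never quantified. The premises in (iv) have become sentences, so these inferences are instances of the C-rule.

It remains to pass from $\psi\to\varphi[a/x]$ to $\psi\to\forall_x\varphi$, the existential case being dual. If $x$ is free in $\varphi$, derive $\psi\to\forall_a\varphi[a/x]$ and combine it with the axiom $\forall_a\varphi[a/x]\to\varphi$ to get $\psi\to\varphi$. Otherwise the premise is $\psi\to\varphi$ already. As $x$ is no longer free in $\psi$, we may infer $\psi\to\forall_x\varphi$. The cost is linear in the lengths of premise and conclusion.
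\end{proof}

Split proofs will be checked by a nondeterministic machine with finitely many states and finitely many stacks, which are initially empty. An \emph{ordinary step} changes the state and pushes or pops a specified letter on a specified stack. One state is called $\mk$. A \emph{recall step} changes the state and replaces the contents of the first stack by the contents that it had at some previous visit to $\mk$, chosen nondeterministically. We write stacks as words with the top on the left, and use $\#$ as a bottom marker.

\begin{lemma}\label{lem:machine}
There is a machine $M$ with the following properties.
\begin{enumerate}
\item[(a)] If $\theta$ has a split proof with weight $m$ and $l$ lines, then $M$ can reach $\mk$ with $\theta\#$ on the first stack, using $O(m)$ ordinary steps and at most $2l$ recall steps.
\item[(b)] Provably in $\B$, if $M$ reaches $\mk$ with $\theta\#$ on the first stack after $s$ ordinary steps, then $\theta$ has a split proof of weight at most $s$.
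\end{enumerate}
\end{lemma}

\begin{proof}
The machine works in rounds. In each round it guesses a type of inference, recalls up to two premises, and moves them letter by letter to its work stacks. It then guesses the conclusion $\chi$ and checks the inference. If the check succeeds, it clears the work stacks, leaves $\chi\#$ on the first stack and enters $\mk$. This is the only way to enter $\mk$. Separately, the machine stores the greatest auxiliary constant from the completed rounds.

Part~(b) follows by induction over the rounds, as each letter of a premise or conclusion takes at least one ordinary step. For (a) we must carry out the checks in time linear in the lengths of the conclusion and its premises. Since two stacks simulate a tape, we may argue in terms of multitape Turing machines.

Being a formula in which only $x$-variables are quantified is a context-free property, which can be checked in nondeterministic linear time. Propositional axioms and modus ponens are checked by guessing a bounded number of subformulas and comparing words.

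A stored name can be compared with an occurrence $u$ of a variable or constant in time proportional to the length of $u$, including the time to rewind. Hence one can mark all occurrences of a given variable in linear time. One can also mark the scopes of the quantifiers that bind it, by keeping the open brackets on a stack. So the free occurrences of $x$ in $\varphi$ can be found in linear time. An equation $\chi=\varphi[t/x]$ is then checked in time linear in the lengths of $\varphi$ and $\chi$. The term $t$ is only guessed if $x$ is free in $\varphi$, in which case it is part of $\chi$. This covers the quantifier axioms, as well as (iii) and (iv).

For an instance of a schema $\Sigma$, guess the new names of the variables of $\Sigma$, and guess $\varphi$ with one-letter placeholders for $\vec z$. The side conditions only concern the free occurrences and the scopes of the variables of $\Sigma$. There are boundedly many of these, so a bounded number of passes suffices.

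Finally, the greatest constant is updated in one pass over the conclusion. The cost of erasing an old value is charged to the round that wrote it.
\end{proof}

We now group the steps of $M$ into blocks. Let $r$ be the number of stacks, and let $b\geq1$ be a parameter. Call a word \emph{short} if it has at most $3b$ letters. Put
\begin{equation*}
Q=2^{\kappa b}\qquad\text{and}\qquad K=Q^3.
\end{equation*}
Here the integer $\kappa$ is fixed so large that, for all $b$, states and short words have codes below $Q$, and there are at most $Q$ tuples of $2r+2$ such objects.

\begin{definition}\label{def:table}
A \emph{$b$-table for $\theta$} has a row for each $t<K$. Row $t$ consists of a state $q(t)$, short words $w_1(t),\dots,w_r(t),u(t)$, and numbers $p_1(t),\dots,p_r(t),d(t)$ below~$K$. In row $0$ the state is initial, all $w_i(0)$ are empty, and all $p_i(0)$ are zero. In the last row the state is $\mk$ and $(w_1,p_1)=(\theta\#,0)$. For $t>0$ we require $d(t)<t$, and the state and the pairs $(w_i,p_i)$ in row $t$ must arise from those in row $t-1$ by one of the following moves.
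\begin{description}
\item[Run] The $p_i$ are unchanged. The machine can pass from the old to the new values of $(q,w_1,\dots,w_r)$ in at most $b$ ordinary steps, possibly none.
\item[Shift] For one $i$ and some $0<p<K$, the pair $(w_i,p_i)$ changes from $(w\,u(p),d(p))$ to $(w,p)$, or conversely. The state and the other pairs are unchanged.
\item[Recall] The state changes as in a recall step, and $(w_1,p_1)$ is copied from a row $t'<t$ with state $\mk$. The other pairs are unchanged.
\end{description}
We write $\Tab(b,\theta)$ for the statement that $b\geq1$ and a $b$-table for $\theta$ exists.
\end{definition}

To interpret a table, let $\sigma(0)$ be the empty word and put $\sigma(p)=u(p)\,\sigma(d(p))$ for $p>0$. Row $t$ then represents the configuration with state $q(t)$ in which the $i$-th stack contains $w_i(t)\,\sigma(p_i(t))$.

\begin{proposition}\label{prop:tables}
Let $\theta$ range over sentences without auxiliary constants.
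\begin{enumerate}
\item[(a)] For each finite set $X$ of $x$-variables there is an $\varepsilon>0$ such that the following holds for all large $b$. If $\theta$ has fewer than $b$ symbols, has all its variables in $X$, and has a proof of length at most $\varepsilon Kb$, then $\Tab(b,\theta)$ holds.
\item[(b)] Provably in $\B$, if $\Tab(b,\theta)$ holds, then $\theta$ has a proof of length $O(Kb)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with (b). A shift does not alter the represented configuration. A sequence of ordinary steps remains valid when words are appended at the bottom of the stacks. So a table yields a computation with at most $Kb$ ordinary steps, and we conclude by Lemmas~\ref{lem:machine}(b) and~\ref{lem:split}(b).

For (a), put $m=\varepsilon Kb$ and note that $\log m\geq b$ holds for large $b$. Lemmas~\ref{lem:split}(a) and~\ref{lem:machine}(a) provide a computation with $O(\varepsilon Kb)$ ordinary steps and $O(\varepsilon K)$ recall steps. The implied constants do not depend on $\varepsilon$. Cut the computation into $O(\varepsilon K)$ phases, each of which consists of one recall step or at most $b$ ordinary steps. Do this in such a way that every configuration that is later recalled ends a phase.

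We build the table phase by phase. Between phases we maintain the following invariant: each $w_i$ has at most $2b$ letters, and it has at least $b$ letters unless $p_i=0$. Moreover, each $u(p)$ that is in use has exactly $b$ letters.

A phase of ordinary steps can then only touch the words $w_i$. It is represented by a single run, after which these words are still short. At most one shift for each stack restores the invariant. If $w_i$ has more than $2b$ letters, we store its last $b$ letters as $u(t)$ in the new row $t$, let $d(t)$ be the old value of $p_i$, and set $p_i(t)=t$. If $w_i$ has fewer than $b$ letters and $p_i\neq0$, we shift in the other direction. A recall step is represented by one row, which copies from a row where the invariant has been restored. Unused entries $u(t)$ and $d(t)$ are empty and zero.

This takes $O(\varepsilon K)$ rows, hence at most $K$ if $\varepsilon$ is small enough. At the end the first stack has at most $b$ letters, so the invariant forces $(w_1,p_1)=(\theta\#,0)$. We fill the remaining rows by runs of zero steps.
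\end{proof}

\section{Lower Bounds for Finite Consistency}\label{sect:lower}

In this section we verify tables inside $\T$ and deduce the lower bounds. Let us first fix the formalization of $\Tab$. A table is coded as a finite partial function $W$, and $\Row(W,t,\vec y)$ says that its value at $t$ is the tuple $\vec y$. Then $\Tab(b,\theta)$ is the formula
\begin{equation*}
b\geq1\land\exists_{Q,K,W}\,(Q=2^{\kappa b}\land K=Q^3\land\forall_{t<K}\Loc(Q,K,\theta,W,t)),
\end{equation*}
where $\Loc$ expresses the conditions on row $t$. Inspection of Definition~\ref{def:table} shows that $\Loc$ can be written as a finite disjunction of existentially quantified conjunctions. Each of these consists of
\begin{itemize}
\item at most three formulas $\Row(W,\cdot,\cdot)$, one of which concerns row $t$,
\item formulas of the forms $x=0$, $x=y$, $x+1=y$ and $x<y$, and
\item \emph{word conditions}, i.e.\ fixed NP relations whose arguments are $Q$ and at most $2r+2$ states and short words.
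\end{itemize}
The condition in a run is an NP relation because $Q$ has more than $b$ bits. Using a fixed $b$ and $\theta$, we will abbreviate the formula as $\Loc(W,t)$.

For $k\leq K$ write $k=k_2Q^2+k_1Q+k_0$ with $k_0,k_1<Q$ and $k_2\leq Q$. We denote $k$ by the term
\begin{equation*}
\widetilde k\equiv(\overline{k_2}\cdot\overline Q+\overline{k_1})\cdot\overline Q+\overline{k_0},
\end{equation*}
which has length $O(b)$. The suppressed arguments of $\Loc$ are $\overline Q,\widetilde K,\widetilde\theta$. If $y_1,\dots,y_h$ are the entries of row $t$ in a given table, we put
\begin{equation*}
H_t(W)\equiv\Row(W,\widetilde t,\widetilde{y_1},\dots,\widetilde{y_h}).
\end{equation*}
Here and below $W$ is a formal variable. The code of the table is never written out.

\begin{lemma}\label{lem:local}
The following is provable in $\B$. Given a $b$-table for $\theta$, there are sets $A_t\subseteq[0,K)$ with $t\in A_t$ and at most three elements, and an ordinary proof of length $O(Kb)$ that contains the sentences
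\begin{equation}\label{eq:local}
\forall_W\Bigl(\bigwedge_{j\in A_t}H_j(W)\to\Loc(W,\widetilde t\,)\Bigr)\qquad\text{for all $t<K$.}
\end{equation}
Any true sentence $N(\widetilde k)$, $\widetilde k=0$, $\widetilde k=\widetilde l$, $\widetilde k+1=\widetilde l$ or $\widetilde k<\widetilde l$ with $k,l\leq K$ can be added to this proof at the cost of $O(b)$ symbols.
\end{lemma}

\begin{proof}
The code of a table has at least $K$ bits. So an exhaustive search through $2^{O(b)}$ objects takes polynomial time, and it is available in $\B$.

Begin with proofs of all true sentences $N(\overline i)$, $\overline i<\overline j$ and $\overline i+1=\overline j$ for $i,j\leq Q$. Add proofs of $\widetilde k=\overline k$ for $k<Q$, and of all true instances of the word conditions, with states and words written in the form $\widetilde k$. These are $O(Q^2)$ sentences. By Lemma~\ref{lem:np} the total length is $Q^2b^{O(1)}=O(K)$.

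A true inequality $\widetilde k<\widetilde l$ now follows by applying one of three fixed theorems, according to the first digit in which $k$ and $l$ differ. For example, one of them is
\begin{equation*}
y<y'\land z<q\to(x\cdot q+y)\cdot q+z<(x\cdot q+y')\cdot q+z'.
\end{equation*}
Likewise $\widetilde k+1=\widetilde l$ follows from one of three fixed theorems, according to the number of carries. The other three forms are immediate. In each case we use $O(b)$ symbols.

For each $t$, choose a disjunct of $\Loc$ that holds in the given table, together with witnesses. Let $A_t$ consist of the rows that it mentions. The conjuncts that do not involve $W$ are either present or derivable with $O(b)$ symbols. Hence (\ref{eq:local}) costs $O(b)$ symbols for each~$t$.
\end{proof}

It remains to combine these local statements. The following holds for both versions of $\Tab$.

\begin{theorem}\label{thm:verify}
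Provably in $\B$, if $\Tab(b,\theta)$ holds, then $\Tab(\overline b,\overline\theta)$ has
\begin{enumerate}
\item[(a)] a C-proof of length $O(Kb)$, and
\item[(b)] an ordinary proof of length $O(Kb^3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We extend the proof from Lemma~\ref{lem:local}. Let $\All(W,s,t)$ say that $\Loc(W,x)$ holds for $s\leq x<t$. Let $\Agr(V,W,s,t)$ say that the partial functions $V$ and $W$ agree on $[s,t)$. We have the fixed theorems
\begin{equation}\label{eq:all}
\begin{gathered}
\Loc(W,s)\land s+1=t\to\All(W,s,t),\\
\All(W,s,s')\land\All(W,s',t)\to\All(W,s,t).
\end{gathered}
\end{equation}
It suffices to derive $\exists_W\All(W,\widetilde0,\widetilde K)$. By Lemma~\ref{lem:np}, the sentence $\Tab(\overline b,\overline\theta)$ then follows with $b^{O(1)}$ further symbols.

(a) Put $e_0\equiv0$, and let $e_1,\dots,e_K$ be distinct auxiliary constants of length $O(b)$. For $t=0,\dots,K-1$, apply the theorem
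\begin{equation*}
\forall_{U,t,\vec y}\,\exists_V\,(\Agr(U,V,0,t)\land\Row(V,t,\vec y))
\end{equation*}
and the C-rule, to obtain $N(e_{t+1})$, $\Agr(e_t,e_{t+1},0,\widetilde t\,)$ and $H_t(e_{t+1})$. Now go through the values of $t$ in descending order. Starting from $\Agr(e_K,e_K,0,\widetilde K)$, apply
\begin{multline*}
\Agr(U,V,0,t)\land\Row(V,t,\vec y)\land t+1=t'\land\Agr(V,W,0,t')\\
\to\Agr(U,W,0,t)\land\Row(W,t,\vec y)
\end{multline*}
to get $\Agr(e_t,e_K,0,\widetilde t\,)$ and $H_t(e_K)$. Once all sentences $H_t(e_K)$ are present, (\ref{eq:local}) yields $\Loc(e_K,\widetilde t\,)$ for each $t$. Then (\ref{eq:all}) gives $\All(e_K,\widetilde0,\widetilde K)$. Altogether we have taken $O(K)$ steps with $O(b)$ symbols each.

(b) As $K$ is a power of two, the dyadic subintervals of $[0,K)$ form a binary tree with $O(b)$ levels. Write $J_0,J_1$ for the halves of such an interval $J$. For non-empty $A\subseteq[0,K)$ define a formula $H_A(W)$ by $H_{\{t\}}\equiv H_t$ and, if $A$ has more than one element,
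\begin{equation*}
H_A\equiv H_{A\cap J_0}\land H_{A\cap J_1},
\end{equation*}
where $J$ is the smallest dyadic interval that contains $A$. Writing $\#A$ for the number of elements, the length of $H_A$ is $O(\#A\cdot b)$.

First we show that $H_A\to H_{A'}$ has a proof of length $O(\#A\cdot b^2)$ whenever $\emptyset\neq A'\subseteq A$. Working upwards from the singletons, derive $H_{A\cap J}\to H_{A'\cap J}$ for each dyadic $J$ that meets $A'$. This implication follows from those for the halves of $J$ by a bounded number of propositional steps, which take $O(\#(A\cap J)\cdot b)$ symbols. So each of the $O(b)$ levels costs $O(\#A\cdot b)$.

Next, for each dyadic $J=[s,t)$ put $A_J=\bigcup_{x\in J}A_x$ and derive
\begin{equation}\label{eq:merge}
\forall_W\,(H_{A_J}(W)\to\All(W,\widetilde s,\widetilde t\,)).
\end{equation}
For singletons this comes from (\ref{eq:local}). For larger $J$ we prove $H_{A_J}\to H_{A_{J_i}}$ for $i=0,1$, and combine the two halves by (\ref{eq:all}). In view of $\#A_J\leq3\cdot\#J$ this costs $O(\#J\cdot b^2)$. Each level thus costs $O(Kb^2)$, and the total is $O(Kb^3)$.

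Finally, for each dyadic $J=[s,t)$ we derive
\begin{equation}\label{eq:exists}
\exists_V\forall_W\,(\Agr(V,W,\widetilde s,\widetilde t\,)\to H_J(W)).
\end{equation}
For singletons this is an instance of a fixed theorem. For larger $J$ we apply
\begin{multline*}
s<s'<t\to\forall_{V_0,V_1}\exists_V\forall_W\,(\Agr(V,W,s,t)\\
\to\Agr(V_0,W,s,s')\land\Agr(V_1,W,s',t))
\end{multline*}
with the midpoint of $J$ in the place of $s'$. Then (\ref{eq:exists}) follows from the statements for $J_0$ and $J_1$ by a bounded number of logical steps, which do not analyse $H_{J_0}(W)$ or $H_{J_1}(W)$. This costs $O(\#J\cdot b)$, hence $O(Kb^2)$ in total.

For $J=[0,K)$ we have $A_J=J$. Taking $W=V$ in (\ref{eq:exists}) and using (\ref{eq:merge}), we get $\exists_W\All(W,\widetilde0,\widetilde K)$.
\end{proof}

We can now run the diagonal argument of Friedman and Pudl\'ak, with tables in the role of proofs.

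\begin{theorem}\label{thm:lower}
We have
\begin{equation*}
\|\conc{n}\|^C=\Omega(n)\qquad\text{and}\qquad\|\con{n}\|=\Omega(n/\log^2n).
\end{equation*}
\end{theorem}

\begin{proof}
Consider C-proofs first. The diagonal lemma provides a formula $\delta(y)$, written with $x$-variables only, such that
\begin{equation}\label{eq:diagonal}
\T\vdash\forall_y\,(\delta(y)\leftrightarrow\neg\Tab(y,\ulcorner\delta(\dot y)\urcorner)).
\end{equation}
Argue in $\B$ and assume $\Tab(b,\theta)$ for $\theta\equiv\delta(\overline b)$. Proposition~\ref{prop:tables}(b) and Theorem~\ref{thm:verify}(a) yield C-proofs of $\delta(\overline b)$ and of $\Tab(\overline b,\overline\theta)$, both of length $O(Kb)$. Make their auxiliary constants disjoint by prefixing the indices with $0$ and $1$, and concatenate them. Using (\ref{eq:diagonal}) and Lemma~\ref{lem:np}, we reach $0=1$ with $b^{O(1)}$ further symbols. Thus there is a constant $D$ such that $g(b)=DKb$ satisfies
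\begin{equation}\label{eq:tab-incon}
\B\vdash\forall_{x,y}\,(g(y)\leq x\land\Tab(y,\ulcorner\delta(\dot y)\urcorner)\to\neg\conc{x}).
\end{equation}
Since $\B$ is sound and $\T$ is consistent, $\Tab(b,\ulcorner\delta(\overline b)\urcorner)$ is false for every $b$. The sentence $\delta(\overline b)$ has $O(\log b)$ symbols and a fixed set of variables. So Proposition~\ref{prop:tables}(a) gives an $\varepsilon>0$ with
\begin{equation*}
\|\delta(\overline b)\|^C>\varepsilon Kb\qquad\text{for all large $b$.}
\end{equation*}
On the other hand, (\ref{eq:diagonal}) and (\ref{eq:tab-incon}) show
\begin{equation*}
\T\vdash\forall_{x,y}\,(g(y)\leq x\land\conc{x}\to\delta(y)).
\end{equation*}
Given a large $n$, let $b$ be maximal with $g(b)\leq n$. The ratio $g(b+1)/g(b)$ is bounded, so we have $n=\Theta(g(b))$ and $b=\Theta(\log n)$. By Lemma~\ref{lem:np} the inequality $g(b)\leq n$ has a proof of length $b^{O(1)}$. Hence
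\begin{equation*}
\varepsilon Kb<\|\delta(\overline b)\|^C\leq\|\conc{n}\|^C+b^{O(1)}.
\end{equation*}
As $Kb=\Theta(n)$, this is the first claim.

For ordinary proofs, use the ordinary version of $\Tab$ and Theorem~\ref{thm:verify}(b). The same argument goes through with $g(b)=DKb^3$. We now have $Kb=\Theta(n/\log^2n)$, which gives the second claim.
\end{proof}

\section{Linear Proofs of Finite Consistency}\label{sect:upper}

In this section we assume that $\T$ codes assignments. We construct ordinary proofs of $\conc{n}$ with $O(n)$ symbols, by Pudl\'ak's method of partial truth definitions~\cite{pudlak86,pudlak87}. A truth definition for quantifier depth $k$ will cost $O(k^2)$ symbols. So we first reduce the depth to $O(\sqrt n)$. For a related bound see Kraj\'i\v{c}ek~\cite[Theorem~2.3]{krajicek}.

\begin{lemma}\label{lem:depth}
Provably in $\B$, a C-proof of $0=1$ of length at most $n$ can be transformed into one of length $O(n)$ in which all lines have quantifier depth $O(\sqrt n)$.
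\end{lemma}

\begin{proof}
Call an occurrence of a quantified subformula \emph{active} in the following cases: it is the principal formula of a quantifier axiom or rule, it is a premise of the C-rule, or it lies in an instance of a schema $\Sigma$ and its outer quantifier comes from~$\Sigma$. Each line has a bounded number of active subformulas. Let $E$ be the set of their quantifier depths. The elements of $E$ are distinct positive integers with sum $O(n)$, so there are $O(\sqrt n)$ of them.

Define a translation $\varphi\mapsto\varphi^*$ that fixes atomic formulas and commutes with the connectives. It commutes with an outer quantifier if the quantified formula has depth in $E$, and sends the formula to $0=0$ otherwise. The translation commutes with the substitution of terms, and it creates no free variables or auxiliary constants. It keeps the outer quantifier of each active formula. Hence it preserves all axioms and inferences. In particular, the instance of $\Sigma$ for $\varphi$ becomes the instance for~$\varphi^*$. Nested quantifiers in a translated line come from formulas with distinct depths in $E$, which yields the bound.
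\end{proof}

Let $\T[P]$ result from $\T$ by adding a relation symbol $P$ and extending the schemata and equality axioms to it. A \emph{cut} is a definable initial segment of $N$ that contains $0$ and is closed under successor. The theory need not have induction for the formulas that we will use. However, if a property holds at $0$ and passes from $m$ to $m+1$ within a cut, then it holds throughout a smaller cut. By Solovay's shortening, every cut contains a cut that is closed under addition and multiplication (see \cite[Chapter~III.3]{hajek-pudlak}).

We regard any object $e$ as an assignment of values to the variables and auxiliary constants. Consider a list of terms in which each entry is preceded by its immediate subterms. An \emph{evaluation} of the list is an object $f$ such that the values $f[t]$ agree with $e$ on variables and auxiliary constants and respect the function symbols. By (\ref{eq:update}), existence of an evaluation, and uniqueness of its values on the list, pass from lists with $m$ entries to lists with $m+1$ entries. So there is a cut $J_*$ such that all terms with length in $J_*$ have definable values, which obey the usual equations.

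We use $P(i,k,x,e)$ to represent a set $J_k=\{m\mid P(0,k,m,0)\}$ and a relation $S_k(\varphi,e)\equiv P(1,k,\varphi,e)$. Let $\Good(P,k)$ say that $J_k\subseteq J_*$ is a cut, and that $S_k$ satisfies Tarski's conditions for all formulas with length in $J_k$ and quantifier depth below~$k$.

\begin{lemma}\label{lem:truth}
There are a formula $\Phi_0$ without $P$, a formula $\Phi(P)$ with a single occurrence of $P$, and a formula $I(P,k,m)$, such that $\T[P]$ proves:
\begin{enumerate}
\item[(a)] $\Good(\Phi_0,0)$.
\item[(b)] If $\Good(P,k)$ and $k+1=l$, then $\Good(\Phi(P),l)$.
\item[(c)] If $\Good(P,k)$, then $I(P,k,\cdot)$ is a cut that is closed under $+$ and $\cdot$. Moreover, no C-proof of $0=1$ has its length in this cut and all lines of quantifier depth below~$k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) take $J_0=J_*$ and any $S_0$.

(b) The \emph{components} of a formula are its subformulas outside the scope of any quantifier. We evaluate them as we evaluated terms, now with values $0$ and $1$. Atomic components are evaluated via the values of their terms. A component $\forall_x\psi$ or $\exists_x\psi$ gets value $1$ if $S_k(\psi,e')$ holds for all, resp.\ some, $e'$ that agree with $e$ except at $x$. The connectives are evaluated by their truth tables. As before, evaluations exist and have unique values for all formulas with length in some cut inside $J_k$.

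Let $S_{k+1}(\varphi,e)$ say that some evaluation gives $\varphi$ the value $1$. By induction on the length, $S_{k+1}$ agrees with $S_k$ on the formulas of depth below $k$ whose length lies in a smaller cut $J_{k+1}$. On this cut, $S_{k+1}$ thus satisfies Tarski's conditions for depth below $k+1$. These definitions determine $\Phi(P)$.

To get a single occurrence of $P$ we use the device of Ferrante and Rackoff~\cite[Chapter~7]{ferrante-rackoff}. Write the formula in prenex form with matrix $\chi(P(\vec t_1),\dots,P(\vec t_h))$, and replace the matrix by
\begin{equation*}
\exists_{\vec u}\Bigl(\chi(u_1=1,\dots,u_h=1)\land\forall_{\vec z,u}\bigl(\bigvee_{j\leq h}(\vec z=\vec t_j\land u=u_j)\to(P(\vec z)\leftrightarrow u=1)\bigr)\Bigr).
\end{equation*}

(c) By induction on the length of terms and formulas, the coincidence and substitution lemmas for $S_k$ hold on a cut inside $J_k$. Shorten it so that it is closed under $+$ and $\cdot$, and consider formulas of depth below $k$ with length in this cut. The logical axioms are satisfied by every assignment.

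Consider the instance of a schema $\Sigma$ for a formula $\varphi$ and variables $\vec z$. Apply Tarski's conditions to the finitely many connectives and quantifiers of $\Sigma$, and then the substitution lemma. This shows that $e$ satisfies the instance if and only if $\Sigma$ holds with $R(\vec y)$ read as
\begin{center}
``$S_k(\varphi,e')$, where $e'$ is $e$ with the values $\vec y$ assigned to $\vec z$\,''.
\end{center}
The latter is a single axiom of $\T[P]$, with free variables $k,\varphi,\vec z,e$.

Given a C-proof, we now claim for each $j$ that there is an $e$ with the following property: the first $j$ lines are satisfied by all assignments that agree with $e$ on the auxiliary constants. Axioms and ordinary rules preserve this with the same $e$. For an inference from a sentence $\exists_x\varphi$ to $\varphi[c/x]$, use (\ref{eq:update}) to assign a witness to $c$. The earlier lines are unaffected, as they do not contain $c$. So the claim holds for all $j$ in a cut. A final shortening yields $I$, since no assignment satisfies $0=1$.
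\end{proof}

\begin{proposition}\label{prop:upper}
The sentences $\conc{n}$ and $\con{n}$ have ordinary $\T$-proofs of length $O(n)$.
\end{proposition}

\begin{proof}
We will substitute long formulas into the fixed proofs from Lemma~\ref{lem:truth}, reusing variables as in~\cite[Section~3]{pudlak98}. For a formula $\varphi$ with free variables $\vec x$, put
\begin{equation*}
\widehat\varphi(\vec t\,)\equiv\exists_{\vec y}\,(\vec y=\vec t\land\exists_{\vec x}(\vec x=\vec y\land\varphi)).
\end{equation*}
Suppose that $\vec y$ does not occur in a given $\T[P]$-proof. Replacing each $P(\vec t\,)$ by $\widehat\varphi(\vec t\,)$ then preserves all rules and axioms, except for the equality axiom for~$P$. The image of the latter follows from the transitivity of equality in a bounded number of lines, without analysing $\varphi$. So a fixed $\T[P]$-proof becomes a $\T$-proof whose length is linear in that of $\varphi$.

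Define $\Phi_{k+1}\equiv\Phi(\widehat{\Phi_k})$, where two disjoint tuples $\vec y$ are used for even and odd $k$. Correspondingly, fix two proofs of Lemma~\ref{lem:truth}(b) with $\widehat{\Phi(P)}$ in the conclusion, each of which uses one of the tuples and avoids the other. Since $P$ occurs only once in $\Phi$, the formula $\Phi_k$ has length $O(k+1)$. Using Lemma~\ref{lem:np} for the numerals, we can thus pass from $\Good(\widehat{\Phi_k},\overline k)$ to $\Good(\widehat{\Phi_{k+1}},\overline{k+1})$ with $O(k+1)$ symbols.

Choose $k=O(\sqrt n)$ above the depth bound from Lemma~\ref{lem:depth}. We obtain a proof of $\Good(\widehat{\Phi_k},\overline k)$ of length $O(k^2)=O(n)$. Now apply Lemma~\ref{lem:truth}(c). Following the structure of the numeral $\overline n$, we prove that $n$, and any fixed multiple of it, lies in the cut $I$. This takes $O(\log n)$ steps with $O(k+\log n)$ symbols each. Lemma~\ref{lem:depth} then yields $\conc{n}$. This implies $\con{n}$, as every ordinary proof is a C-proof.
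\end{proof}

Combining Theorem~\ref{thm:lower} and Proposition~\ref{prop:upper}, we arrive at (\ref{eq:main}) and (\ref{eq:ordinary}).

\begin{theorem}
Let $\T$ be a consistent theory that is axiomatized by finitely many schemata, proves $\mathbf{I\Delta}_0+\Omega_1$ on a definable domain, and codes assignments. Then we have
\begin{equation*}
\|\conc{n}\|^C=\Theta(n)\qquad\text{and}\qquad\Omega(n/\log^2n)\leq\|\con{n}\|\leq O(n).
\end{equation*}
\end{theorem}

We have not excluded sublinear proofs in the ordinary calculus. A simpler diagonalization shows, however, that $\T$ could never establish their existence:

\begin{proposition}
Let $0<\varepsilon<1$ be rational and $n_0\in\mathbb N$. Then $\T$ does not prove that $\con{\dot x}$ has an ordinary proof of length at most $\varepsilon x$ for all $x\geq n_0$.
\end{proposition}

\begin{proof}
Assume that it does. By Lemma~\ref{lem:np} there is a $d\geq2$ such that $N(\overline n)$ and all true inequalities $\overline m\leq\overline n$ have proofs of length $o(|n|^d)$. Let $\lambda(x)$ say that
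\begin{equation*}
\con{\dot x}\to\lambda(\dot x)
\end{equation*}
has no ordinary proof of length at most $|x|^d$. Argue in $\T$ and suppose $\neg\lambda(x)$. Then the displayed implication has a proof of length $|x|^{O(1)}$. By Lemma~\ref{lem:np}, so does $\neg\lambda(\dot x)$. For $x\geq n_0$ the assumption yields a contradiction of length $\varepsilon x+|x|^{O(1)}$. This is at most $x$ once $x$ exceeds some fixed $n_1\geq n_0$. Hence $\T$ proves $\forall_{x>n_1}(\con{x}\to\lambda(x))$.

For large $n$, the instance $x=n$ of the implication has a proof of length at most $|n|^d$. So $\lambda(\overline n)$ is false, and $\T$ refutes it. But $\T$ proves $\con{n}$ and thus $\lambda(\overline n)$, against its consistency.
\end{proof}

The factor $\log^2n$ in (\ref{eq:ordinary}) arises in Theorem~\ref{thm:verify}(b), where the rows of a table must be carried along as hypotheses. This leaves the following problem.

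\begin{question}
Do the ordinary $\mathbf{PA}$-proofs of $\operatorname{Con}(\mathbf{PA})\!\restriction\!n$ require $\Omega(n)$ symbols?
\end{question}

\end{document}
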